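\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\re}{Re}
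\DeclareMathOperator*{\Res}{Res}

\title[Malle's Conjecture for Random Groups with Local Data]{Malle's Conjecture for Random Groups with Local Data\\ All Finite Groups and the Square Root Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alberts proposed a random group with local data as a model for the absolute Galois group of a number field, and derived Malle's asymptotic in this model for groups generated by elements of minimal index. We prove that the asymptotic holds almost surely for every finite group, with a power saving error term. The leading constant is almost surely positive, and it is deterministic exactly when the elements of minimal index generate. The counting series almost surely continues to the square root line. This line is a natural boundary with positive probability, and with probability one if some element of minimal index is not central. Square root error terms for all groups and orderings are equivalent to a family of Lindel\"of hypotheses. We also show that the root of unity factor in the original moment formula cannot be realized by any random group, and we construct a model with the smallest possible correction.
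\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and $G\subset S_n$ a nontrivial transitive group. Malle \cite{Mal02,Mal04} predicted that the number of $G$-extensions of $K$ with discriminant of norm at most $X$ is asymptotic to a positive multiple of
\[
X^{1/a}(\log X)^{b-1}.
\]
Here $a$ is the least value of $\ind(g)=n-\#\{\text{orbits of }g\}$ on $G\setminus\{1\}$, and $b$ is the number of $K$-conjugacy classes of index $a$. A $K$-conjugacy class is an orbit of the cyclotomic action of $\Gal(\overline K/K)$ on conjugacy classes. Alberts \cite{Alb23} proposed testing this prediction on a random substitute for $\Gal(\overline K/K)$. The goal of this paper is to settle the prediction in that setting for every $G$, and to determine how small the error term can be.

A \textbf{group with local data} is a profinite group $\sG$ with a continuous homomorphism $G_{K_p}\to\sG$ for every place $p$ of $K$, where $G_{K_p}=\Gal(\overline K_p/K_p)$. A homomorphism $\pi$ from $\sG$ to a finite group $H$ has local components $\pi_p\in\Hom(G_{K_p},H)$, so we may speak of its ramification and its discriminant. For a finite set $S$ of places containing the infinite ones and $\phi\in\prod_{p\in S}\Hom(G_{K_p},H)$, put
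\[
Y(H,S,\phi)=\#\{\pi\in\Surj(\sG,H):\pi_p=\phi_p\text{ for }p\in S,\ \pi\text{ is unramified outside }S\}.
\]

\begin{definition}\label{def:model}
A \textbf{normalization} is a positive function $\delta$ on isomorphism classes of finite groups such that $\delta(H_1\times H_2)=\delta(H_1)\delta(H_2)$ and $\delta(H/M)\le\delta(H)$ for $M\trianglelefteq H$. A random group with local data is a \textbf{Malle--Bhargava model} with normalization $\delta$ if
\begin{equation}\label{eq:moment}
\E\,Y(H,S,\phi)=\delta(H)^{-1}|H|^{1-|S|}\qquad\text{for all }(H,S,\phi).
\end{equation}
\end{definition}

Let $m$ be the number of roots of unity in $K$. The measure of \cite[Theorem 1.1]{Alb23} is specified by \eqref{eq:moment} with the normalization $\delta(H)=|H^{\rm ab}[m]|$. This choice needs a correction. Let $\delta_K(H)$ be the product of the orders of those factors in a chief series of $H$ which are central and have order dividing $m$.

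\begin{theorem}\label{thm:construct}
Let $K$ be a number field.
\begin{itemize}
\item[(a)] Malle--Bhargava models exist for $\delta=\delta_K$ and for $\delta=1$.
\item[(b)] If a Malle--Bhargava model has $\delta(\Z/\ell\Z)\ge\ell$ for all primes $\ell\mid m$, then $\delta\ge\delta_K$. In particular, there is no model with $\delta(H)=|H^{\rm ab}[m]|$ for all $H$.
\end{itemize}
\end{theorem}

Thus $\delta_K$ is the smallest realizable normalization which is at least $|H^{\rm ab}[m]|$. The two agree on symmetric groups, simple groups and groups of order prime to $m$. Whenever they agree on $G$, they agree on all the moments that govern the count of surjections onto $G$ (Remark \ref{rem:agree}).

Our main result holds for every normalization. Write
\[
N(X)=\#\{\pi\in\Surj(\sG,G):|\disc(\pi)|\le X\},\qquad D(s)=\sum_{\pi}|\disc(\pi)|^{-s},
\]
where the sum is over surjections onto $G$ ramified at finitely many places. Let $k_0$ be the number of conjugacy classes of index $a$, and put $d_0=k_0[K:\Q]$.

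\begin{theorem}\label{thm:main}
Let $\sG$ be a Malle--Bhargava model over $K$, and let $G\subset S_n$ be any nontrivial transitive group.
\begin{itemize}
\item[(i)] Almost surely, $D(s)$ continues meromorphically to $\re s>1/(2a)$, and there are polynomials $P_j$, depending on $\sG$, such that for all $\epsilon>0$
\[
N(X)=\sum_{j=a}^{2a-1}X^{1/j}P_j(\log X)+O_{\sG,\epsilon}(X^{\theta+\epsilon}).
\]
The exponent $\theta$ is that of a divisor problem depending only on $K$ and $G$, and
\begin{equation}\label{eq:theta}
\frac1{2a}\le\theta\le\max\left\{\frac1{a+1},\ \frac1a\cdot\frac{d_0-1}{d_0+1}\right\}<\frac1a.
\end{equation}
\item[(ii)] Almost surely,
\[
N(X)\sim C(\sG)X^{1/a}(\log X)^{b-1}\qquad\text{with }0<C(\sG)<\infty.
\]
The random variable $C(\sG)$ has finite moments of all orders, and its mean is the Euler product $c$ in \eqref{eq:c}. It equals $c$ almost surely if and only if $G$ is generated by its elements of index $a$.
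\item[(iii)] The line $\re s=1/(2a)$ is a natural boundary for $D(s)$ with positive probability. If some element of index $a$ is not central in $G$, this probability is $1$.
\end{itemize}
\end{theorem}

The constant $c$ is the constant $c(K,G)$ of \cite[Theorem 1.2]{Alb23}, with $\delta(G)$ in place of $|G^{\rm ab}[m]|$. We prove a more general statement in Theorem \ref{thm:general}. It allows other orderings, such as the product of ramified primes, and local conditions at finitely many places. For the models of Theorem \ref{thm:construct}(a), it also expresses $C(\sG)$ as a convergent sum of Euler products.

Part (iii) shows that for no $G$ can $\theta$ be replaced by a number below $1/(2a)$, even if finitely many further terms $X^\rho(\log X)^j$ are allowed, since such an expansion would continue $D(s)$ across the line. For example, when $K=\Q$ and $G=S_n$ with $n\ge3$, almost surely
\begin{equation}\label{eq:Sn}
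N(X)=cX+O(X^{1/2+\epsilon}),
\end{equation}
and almost surely the exponent $1/2$ is best possible. We do not prove $\theta=1/(2a)$ for all groups. The next result identifies exactly what is missing.

\begin{theorem}\label{thm:lindelof}
For a Malle--Bhargava model over $K$, the following are equivalent.
\begin{itemize}
\item[(a)] For every counting problem in Theorem \ref{thm:general}, the expansion of $N(X)$ holds almost surely with error $O(X^{1/(2a)+\epsilon})$ for all $\epsilon>0$.
\item[(b)] The Lindel\"of hypothesis holds for $\zeta_L(s)$ whenever $K\subseteq L\subseteq K(\mu_n)$ for some $n$.
\end{itemize}
\end{theorem}

\subsection{Historical Background and Motivation}

The closest earlier result, and the strongest we know for these models, is \cite[Theorems 1.2 and 6.1]{Alb23}. Using the laws of large numbers in \cite{Alb22}, Alberts derives three statements from the moment formula:
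\begin{itemize}
\item the almost sure bound $N(X)=o(X^{1/a+\epsilon})$;
\item Malle's asymptotic in probability, if the elements of minimal index generate $G$;
\item Malle's asymptotic almost surely, if each proper normal subgroup containing an element of minimal index misses at least two $K$-conjugacy classes of minimal index.
\end{itemize}
No power saving is obtained there. Groups such as $D_4\subset S_4$ and $C_3\wr C_2\subset S_6$, which are not generated by elements of minimal index, are left open in \cite[Section 7.2]{Alb23}, where it is argued that the asymptotic should take a different form. Theorem \ref{thm:main}(ii) shows that the only change is that the constant becomes random.

For number fields, sums of Euler products occur as leading constants in the work of Cohen--Diaz y Diaz--Olivier \cite{CDO02} on $D_4$. Alberts--Lemke Oliver--Wang--Wood \cite{ALOWW25} treat many more groups by summing over subfields. Loughran--Santens \cite{LS24,LS26} conjecture such a sum in general, away from a thin set, and our formula for $C(\sG)$ follows that pattern. All of our results concern the random model. They imply nothing about actual number fields, for which Malle's value of $b$ can be wrong \cite{Klu05}.

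Several ideas in the proofs come from earlier work. Models with random relations appear in \cite{LW20,Alb23}, and recovering a measure from its moments by M\"obius inversion is the method of Sawin--Wood \cite{SW22}. The expansion of mixed moments over subdirect products is used in \cite[Lemma 5.3]{Alb22} and \cite[Section 6]{Alb23} to obtain upper bounds. We keep it as an exact identity in several complex variables, which retains the cancellation. Natural boundaries for random Euler products and power series built from independent variables are studied in \cite{BSP07,DV25}. Our coefficients are dependent, and we use a symmetry that permutes primes instead. Isolating the terms that are linear in the large primes is a familiar device for random multiplicative functions, see \cite{Har13}.

\subsection{Layout of the Paper}

Section \ref{sec:construct} proves Theorem \ref{thm:construct}. In Section \ref{sec:orderings} we state the general counting theorem and compute the mixed moments. Section \ref{sec:counting} proves the asymptotic expansion and studies its leading constant. Section \ref{sec:barrier} establishes the natural boundary and Theorem \ref{thm:lindelof}. Section \ref{sec:compare} compares the model with the counts of quadratic and cubic fields.

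\subsection{Notation}

Homomorphisms are continuous, and sets called $S$ contain the infinite places. A subgroup of a direct product is \textbf{subdirect} if it surjects onto each factor. Products and sums over finite places are ordered by norm. Implied constants may depend on $K$, $\delta$ and the counting problem, and in almost sure statements also on $\sG$.
\begin{align*}
|p|&=\text{the norm of a finite place }p\\
n_K&=[K:\Q]\\
\kappa(H)&=|H|/\delta(H),\text{ so that }\E\,Y(H,S,\phi)=\kappa(H)|H|^{-|S|}\\
\cC&=\text{the set of elements of $G$ of minimal index, or of minimal weight}\\
T&=\text{the normal subgroup of $G$ generated by }\cC
\end{align*}

\section{Constructing a Malle--Bhargava model}\label{sec:construct}

Sorting tuples of surjections by their joint image shows that, for any group with local data,
\begin{equation}\label{eq:subdirect}
\prod_{i=1}^rY(H_i,S,\phi_i)=\sum_HY\big(H,S,(\phi_1,\dots,\phi_r)\big).
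\end{equation}
The sum is over subdirect $H\le H_1\times\dots\times H_r$ containing the images of $(\phi_1,\dots,\phi_r)$.

\subsection{An obstruction from central extensions}

\begin{proof}[Proof of Theorem \ref{thm:construct}(b)]
Let $Z$ be a central subgroup of $H$ of prime order $\ell\mid m$, and let $Q=H/Z$. Put $n_S=\prod_{p\in S}|\Hom(G_{K_p},Z)|$. Consider the surjections $\pi:\sG\to H$ that are unramified outside $S$ and satisfy $\pi_p(G_{K_p})\subseteq Z$ for $p\in S$. Their expected number is $\kappa(H)|H|^{-|S|}n_S$.

The reduction $\psi$ of $\pi$ modulo $Z$ is counted by $Y(Q,S,1)$. Two maps with the same reduction differ by a homomorphism $\chi:\sG\to Z$ unramified outside $S$. So there are at most as many $\pi$ as pairs $(\psi,\chi)$. Either such a pair surjects onto $Q\times Z$, or $\chi$ factors through $\psi$. Taking expectations gives
\[
\kappa(H)|H|^{-|S|}n_S\le\kappa(Q\times Z)|H|^{-|S|}n_S+|\Hom(Q,Z)|\,\kappa(Q)|Q|^{-|S|}.
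\]
Since $\mu_\ell\subset K$, each finite place contributes at least $\ell^2$ to $n_S$. Hence $\ell^{|S|}/n_S\to0$ as $S$ grows, and $\kappa(H)\le\kappa(Q\times Z)$. This says that $\delta(H)\ge\delta(Q)\delta(Z)\ge\ell\,\delta(Q)$.

For any other minimal normal subgroup $M$ we have $\delta(H)\ge\delta(H/M)$ and $\delta_K(H)=\delta_K(H/M)$. Induction on $|H|$ gives $\delta\ge\delta_K$. Finally $m$ is even, so $H=\Z/2m\Z$ has $|H^{\rm ab}[m]|=m<2m=\delta_K(H)$.
\end{proof}

The gap in \cite{Alb23} lies in the proof of Proposition 3.2. A relation $r_0$ is drawn from the preimage of $F^{\rm ab}[m]$ in a free product $F$, and the probability that a surjection $F\to H$ kills it is taken to be $|H^{\rm ab}[m]|^{-1}$. However, the image of this preimage contains $[H,H]$, and $F^{\rm ab}[m]$ need not surject onto $H^{\rm ab}[m]$.

\begin{remark}\label{rem:agree}
We have $|H^{\rm ab}[m]|=[H:[H,H]H^m]$. So $\delta_K(H)=|H^{\rm ab}[m]|$ exactly when no central chief factor of order dividing $m$ lies inside $[H,H]H^m$. If $H\le G^r$ is subdirect, the chief factors of $H$ inside $[H,H]H^m$ are chief factors of $G$ inside $[G,G]G^m$, with $H$ acting through a projection. The equality for $G$ therefore implies the equality for $H$.
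\end{remark}

\subsection{A replacement for the root of unity relation}

\begin{lemma}\label{lem:normal}
Let $F$ be a finite group and $\ell$ a prime. For $U\trianglelefteq F$ let $v(U)=\ell^{-j}$, where $j$ is the number of central factors of order $\ell$ in a chief series of $F/U$. There is a random normal subgroup $R_\ell$ of $F$, unique in distribution, with $\Prob(R_\ell\subseteq U)=v(U)$ for all $U\trianglelefteq F$.
\end{lemma}

\begin{proof}
All subgroups in this proof are normal in $F$. There is a unique function $\nu$ with $v(U)=\sum_{R\subseteq U}\nu(R)$. Its total mass is $v(F)=1$, so it suffices to show $\nu\ge0$. Let $M_1,\dots,M_t$ be the maximal elements among the proper subgroups of $R$. By inclusion--exclusion,
\[
\nu(R)=\sum_{I\subseteq\{1,\dots,t\}}(-1)^{|I|}v(M_I),\qquad M_I=R\cap\bigcap_{i\in I}M_i.
\]

Suppose some chief factor $R/M_i$ is not central of order $\ell$. For $U\subseteq R$, the quotient $U/(U\cap M_i)$ is either trivial or $F$-isomorphic to $R/M_i$. Thus $v(U\cap M_i)=v(U)$, and the terms cancel in pairs.

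Otherwise $v(M_I)=v(R)/[R:M_I]$ for all $I$. Then $\nu(R)/v(R)$ is the probability that a uniform element of $R$ lies in no $M_i$, which is nonnegative.
\end{proof}

\subsection{The proof of Theorem \ref{thm:construct}(a)}

Both $\delta_K$ and $1$ are normalizations, by the Jordan--H\"older theorem. Let $S(j)$ consist of the infinite places and the places of norm at most $j$. Let $F_j$ be the quotient of the free profinite product of the $G_{K_p}$, $p\in S(j)$, by the intersection of its open normal subgroups of index at most $j$. This group is finite.

Let $\sG_j$ be the quotient of $F_j$ by the normal subgroup generated by $|S(j)|-1$ uniform elements and the subgroups $R_\ell$ for $\ell\mid m$, all chosen independently. If $\delta=1$, omit the $R_\ell$. Give $\sG_j$ its natural local data on $S(j)$ and trivial local data elsewhere. A given surjection $F_j\to H$ factors through $\sG_j$ with probability $\kappa(H)|H|^{-|S(j)|}$.

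Fix $(H,S,\phi)$. For large $j$ there are $|H|^{|S(j)|-|S|}$ ways to extend $\phi$ to $S(j)$ by unramified maps, and the proportion of these whose images generate $H$ tends to $1$. So the mean of $Y(H,S,\phi)$ for $\sG_j$ tends to $\kappa(H)|H|^{-|S|}$. By \eqref{eq:subdirect}, its second moment stays bounded.

It remains to pass to a limit. For a group with local data $\mathscr H$, let $\mathscr H^{(k)}$ be its quotient by the intersection of the kernels of all surjections onto groups of order at most $k$ that are unramified outside $S(k)$. We equip it with its local data on $S(k)$. It is determined by $\mathscr H^{(k+1)}$. For $\sG_j$, the expected number of these kernels is $O_k(1)$, so $|\sG_j^{(k)}|$ is bounded in probability as $j\to\infty$. There are finitely many groups of bounded order with local data on $S(k)$, up to isomorphism. Hence, along a subsequence of $j$, the law of $\sG_j^{(k)}$ converges to a probability law for every $k$.

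Kolmogorov's extension theorem gives a random sequence $(\Gamma_k)$ with these laws and with $\Gamma_{k+1}^{(k)}\cong\Gamma_k$. The group $\sG=\varprojlim\Gamma_k$ has local data at every place. Each of its finite quotients factors through some $\Gamma_{k'}$, so $\sG^{(k)}\cong\Gamma_k$. For large $k$, the number $Y(H,S,\phi)$ is a function of this quotient. It therefore converges in distribution along the subsequence. The bound on second moments implies that the means converge too, which proves \eqref{eq:moment}.\qed

\section{Multiplicative orderings and their mixed moments}\label{sec:orderings}

From now on $\sG$ is any Malle--Bhargava model and $G$ is any nontrivial finite group.

\subsection{Ordering by weights}

Let $w:G\to\Z_{\ge0}$ vanish only at $1$, with $w(g)$ depending only on the conjugacy class of $\langle g\rangle$. Define $a$, $b$, $\cC$, $k_0$ and $d_0$ as before, with $w$ in place of the index. Let $S_0$ be the set of places above a finite set of places of $\Q$ that contains $\infty$ and the primes dividing $|G|$.

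For each place $p$, fix a nonempty set $\Sigma_p\subseteq\Hom(G_{K_p},G)$ and a function $\inv_p$ on $\Hom(G_{K_p},G)$. We require that $\inv_p$ takes values in $\{1,|p|,|p|^2,\dots\}$, and that it equals $1$ if $p$ is infinite. For $p\notin S_0$ we require $\Sigma_p=\Hom(G_{K_p},G)$ and $\inv_p(f)=|p|^{w(g)}$, where $g$ generates the image of inertia under $f$. We call these data a \textbf{counting problem}. The discriminant has $w=\ind$, and the product of ramified primes has $w=1$ on $G\setminus\{1\}$.

Let $h_p$ be the indicator function of $\Sigma_p$. For a finitely ramified surjection $\pi:\sG\to G$, put $\inv(\pi)=\prod_p\inv_p(\pi_p)$. Define
\[
A(n)=\sum_{\inv(\pi)=n}\ \prod_ph_p(\pi_p),\qquad N(X)=\sum_{n\le X}A(n),\qquad D(s)=\sum_nA(n)n^{-s}.
\]

For a $K$-conjugacy class $\mathfrak c$, let $K_{\mathfrak c}\subseteq K(\mu_{|G|})$ be the field fixed by the stabilizer of a conjugacy class in $\mathfrak c$. For $M\trianglelefteq G$ put
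\[
Z_M(s)=\prod_{\substack{\mathfrak c\subseteq M\\0<w(\mathfrak c)<2a}}\zeta_{K_{\mathfrak c}}(w(\mathfrak c)s)=\sum_nz_M(n)n^{-s},\qquad
\Lambda(s)=\prod_{\substack{\mathfrak c\subseteq G\\0<w(\mathfrak c)<2a}}\Big(s-\frac1{w(\mathfrak c)}\Big).
\]
Each $\Lambda Z_M$ is entire, with polynomial growth in vertical strips. We define $\theta$ to be the infimum of all $\sigma>1/(2a)$ such that
\begin{equation}\label{eq:divisor}
\sum_{n\le X}z_M(n)=\sum_{j=a}^{2a-1}\Res_{s=1/j}\frac{Z_M(s)X^s}{s}+O(X^\sigma)\qquad\text{for all }M\trianglelefteq G.
\end{equation}

Landau's theorem states that the coefficients of a product of Dedekind zeta functions of total degree $d$, summed up to $x$, equal the residue term plus $O(x^{(d-1)/(d+1)+\epsilon})$ (see \cite{CN62}). Apply this, with $x=X^{1/a}$, to the factors of $Z_M$ of weight $a$. Their total degree is at most $d_0$, and the other factors converge absolutely for $\re s>1/(a+1)$. This proves \eqref{eq:theta}. If the $\zeta_{K_{\mathfrak c}}$ satisfy the Lindel\"of hypothesis, then Perron's formula, with the contour moved to $\re s=1/(2a)$, gives $\theta=1/(2a)$.

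Finally we define the constants. Put $\alpha=(\Res_{s=1}\zeta_K(s))^b/(a^{b-1}(b-1)!)$ and
\begin{equation}\label{eq:c}
c=\alpha\,\kappa(G)\prod_p(1-|p|^{-1})^b\frac1{|G|}\sum_{f\in\Sigma_p}\inv_p(f)^{-1/a}.
\end{equation}
Here and below, the factor $(1-|p|^{-1})^b$ is omitted at infinite places. For a tuple $\psi$ of homomorphisms $\psi_p:G_{K_p}\to G/T$, put
\[
e_p(\psi,s)=\frac1{|T|}\sum_{\substack{f\in\Sigma_p\\f\bmod T=\psi_p}}\inv_p(f)^{-s},\qquad
c(\psi)=\alpha\,\frac{\kappa(G)}{\kappa(G/T)}\prod_p(1-|p|^{-1})^be_p(\psi,1/a).
\]

\begin{theorem}\label{thm:general}
For every Malle--Bhargava model and every counting problem, the following hold.
\begin{itemize}
\item[(i)] Almost surely $\Lambda(s)D(s)$ continues holomorphically to $\re s>1/(2a)$, and for all $\epsilon>0$
\[
N(X)=\sum_{j=a}^{2a-1}\Res_{s=1/j}\frac{D(s)X^s}{s}+O(X^{\theta+\epsilon}).
\]
\item[(ii)] Almost surely $N(X)\sim C(\sG)X^{1/a}(\log X)^{b-1}$ with $C(\sG)>0$. All moments of $C(\sG)$ are finite, $\E\,C(\sG)=c$, and $C(\sG)$ is almost surely constant if and only if $T=G$.
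\item[(iii)] The line $\re s=1/(2a)$ is a natural boundary for $D(s)$ with positive probability, and with probability $1$ if $\cC$ is not contained in the center of $G$.
\item[(iv)] If $\delta=\delta_K$ or $\delta=1$, then almost surely $C(\sG)=\sum_\psi c(\psi)$, where $\psi$ runs over the finitely ramified surjections $\sG\to G/T$.
\end{itemize}
\end{theorem}

Theorem \ref{thm:main} is the case of the discriminant.

\subsection{Factoring the mixed moments}

In this subsection and in Subsection \ref{sub:continuation}, the $h_p$ for $p\in S_0$ may be arbitrary nonnegative functions. For a subdirect subgroup $H\le G^r$ and $\mathbf s=(s_1,\dots,s_r)$, put
\[
L_{H,p}(\mathbf s)=\frac1{|H|}\sum_{(f_1,\dots,f_r)\in\Hom(G_{K_p},H)}\ \prod_{i=1}^rh_p(f_i)\inv_p(f_i)^{-s_i},\qquad L_H=\prod_pL_{H,p}.
\]
Let $M_i=M_i(H)\trianglelefteq G$ be the intersection of $H$ with the $i$th factor.

\begin{lemma}\label{lem:mixed}
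For $\re s_i>1/a$ we have an identity of absolutely convergent Dirichlet series
\begin{equation}\label{eq:mixed}
\E\prod_{i=1}^rD(s_i)=\sum_{H}\kappa(H)L_H(\mathbf s),\qquad L_H(\mathbf s)=B_H(\mathbf s)\prod_{i=1}^rZ_{M_i}(s_i).
\end{equation}
Here $H$ runs over subdirect subgroups of $G^r$, and
$B_H(\mathbf s)=\sum_{\mathbf n}b_H(\mathbf n)n_1^{-s_1}\cdots n_r^{-s_r}$
is an Euler product that converges absolutely when all $\re s_i>1/(2a)$.
\end{lemma}

\begin{proof}
Compare coefficients of $n_1^{-s_1}\cdots n_r^{-s_r}$. The first identity follows from \eqref{eq:subdirect} and \eqref{eq:moment}, taking $S$ to contain $S_0$ and the places dividing $n_1\cdots n_r$.

For $p\notin S_0$, every homomorphism $G_{K_p}\to H$ is tame. It is given by the images $x$ of Frobenius and $y$ of a generator of tame inertia, subject to $xyx^{-1}=y^{|p|}$. A conjugacy class $\gamma$ of $H$ contains the element $y$ for exactly $|H|$ such pairs if $\gamma^{|p|}=\gamma$, and for none otherwise. Thus
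\begin{equation}\label{eq:local}
L_{H,p}(\mathbf s)=\sum_{\gamma=\gamma^{|p|}}|p|^{-w(\gamma_1)s_1-\dots-w(\gamma_r)s_r},
\end{equation}
where $\gamma_i$ is the $i$th projection of $\gamma$.

View this as a polynomial in the variables $|p|^{-s_i}$. A class with two nontrivial coordinates contributes a monomial of total degree at least $2a$. The classes supported in the $i$th coordinate are the $G$-conjugacy classes in $M_i$. On the other hand, the Euler factor of $\zeta_{K_{\mathfrak c}}(s)$ above $p$ is $\prod_O(1-|p|^{-|O|s})^{-1}$, where $O$ runs over the cycles of $\gamma\mapsto\gamma^{|p|}$ on the conjugacy classes in $\mathfrak c$. So dividing by the Euler factors of the $Z_{M_i}(s_i)$ cancels all nonconstant monomials of degree less than $2a$. The quotient $B_{H,p}$ is a polynomial with constant term $1$, bounded degree and bounded coefficients. The product of these converges absolutely in the stated range. The finitely many factors at $S_0$ are Dirichlet polynomials.
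\end{proof}

The factorization transfers any cancellation in the sequences $z_M$ to the random sequence $A$.

\begin{proposition}\label{prop:transfer}
Let $\sigma>1/(2a)$ and let $\Phi:(0,\infty)\to\R$ vanish on $(0,1)$. Suppose that $\sum_nz_M(n)\Phi(X/n)=O(X^\sigma)$ for all $M\trianglelefteq G$. Then for every even $r\ge2$,
\[
\E\Big|\sum_nA(n)\Phi(X/n)\Big|^r\ll X^{r\sigma}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:mixed}, the left side equals
\[
\sum_H\kappa(H)\sum_{\mathbf n}b_H(\mathbf n)\prod_{i=1}^r\Big(\sum_nz_{M_i}(n)\Phi\Big(\frac{X}{n_in}\Big)\Big)
\ll X^{r\sigma}\sum_H\sum_{\mathbf n}\frac{|b_H(\mathbf n)|}{(n_1\cdots n_r)^\sigma}.\qedhere
\]
\end{proof}

\section{Proving the counting results}\label{sec:counting}

The main terms of $N(X)$ are random, so we use test functions that annihilate every possible main term. For $j\ge0$, let $\Phi_j$ vanish on $(0,1)$, and on $[1,\infty)$ let it be the polynomial in $\log x$ determined by
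\[
\int_1^\infty\Phi_j(x)x^{-s-1}\,dx=\frac{\Lambda(s)}{s^{\deg\Lambda+j+1}}.
\]
Put $N_j(X)=\sum_nA(n)\Phi_j(X/n)$. Since $\E D(\sigma)<\infty$ for $\sigma>1/a$, the series $D(s)$ almost surely converges absolutely for $\re s>1/a$. In particular $N(X)\ll X^{1/a+\epsilon}$ almost surely.

\subsection{Meromorphic continuation}\label{sub:continuation}

\begin{proposition}\label{prop:continuation}
Almost surely $\Lambda D$ continues holomorphically to $\re s>1/(2a)$. Its supremum on any compact subset of this half-plane has finite moments of all orders. The identity \eqref{eq:mixed}, multiplied by $\prod_i\Lambda(s_i)$, holds throughout $\re s_i>1/(2a)$.
\end{proposition}

\begin{proof}
Take $j$ large. By Mellin inversion and a shift of contour,
\[
\sum_nz_M(n)\Phi_j(X/n)=\frac1{2\pi i}\int_{\re s=1/(2a)}\frac{\Lambda(s)Z_M(s)X^s}{s^{\deg\Lambda+j+1}}\,ds\ll X^{1/(2a)}.
\]
By Proposition \ref{prop:transfer}, every $L^r$ norm of $N_j(X)$ is $O(X^{1/(2a)+\epsilon})$. Minkowski's inequality shows that $\int_1^\infty|N_j(X)|X^{-\sigma-1}dX$ has finite moments of all orders when $\sigma>1/(2a)$. The formula
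\[
\Lambda(s)D(s)=s^{\deg\Lambda+j+1}\int_1^\infty N_j(X)X^{-s-1}\,dX,
\]
valid at first for $\re s>1/a$, gives the first two claims. They imply that $\E\prod_i\Lambda(s_i)D(s_i)$ is holomorphic, which gives the third.
\end{proof}

We will need a uniform version. For a rational prime $\ell$ not below $S_0$ and an integer $j\ge1$, put
\[
D_{\ell,j}(s)=\sum_{\ell\nmid n}A(\ell^jn)n^{-s}.
\]
This vanishes unless $a\le j\le n_K\max w$.

\begin{lemma}\label{lem:uniform}
Almost surely $\Lambda D_{\ell,j}$ continues holomorphically to $\re s>1/(2a)$. For a compact set $\mathcal K$ in this half-plane, $\E\sup_{\mathcal K}|\Lambda D_{\ell,j}|$ is bounded independently of $\ell$ and $j$.
\end{lemma}

\begin{proof}
Split $D_{\ell,j}$ according to the local components above $\ell$. There are boundedly many pieces. Each is the series obtained by replacing, for $p\mid\ell$, the function $\inv_p$ by $1$ and $h_p$ by the indicator function of a point. This changes only the factors $B_{H,p}$ with $p\mid\ell$, and the new factors have bounded degree and coefficients. So the sums of $|b_H(\mathbf n)|(n_1\cdots n_r)^{-\sigma}$ in Proposition \ref{prop:transfer} are bounded uniformly, and the preceding proof applies uniformly.
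\end{proof}

\subsection{The asymptotic expansion}

\begin{lemma}\label{lem:ode}
Let $u(n)$ be a real sequence, and let $\sigma>0$ satisfy $\Lambda(\sigma)\ne0$. Then $\sum_nu(n)\Phi_0(X/n)=O(X^\sigma)$ if and only if
\[
\sum_{n\le X}u(n)=\sum_\rho X^\rho P_\rho(\log X)+O(X^\sigma),
\]
where $\rho$ runs over the distinct roots of $\Lambda$ and $P_\rho$ is a polynomial of degree less than the multiplicity of $\rho$.
\end{lemma}

\begin{proof}
On locally bounded measurable functions on $[1,\infty)$, consider the mutually inverse operators
\[
\cJ_\rho F(X)=F(X)-\rho\int_1^XF(y)\frac{dy}y,\qquad
\cJ_\rho^{-1}F(X)=F(X)+\rho X^\rho\int_1^XF(y)\frac{dy}{y^{\rho+1}}.
\]
The $\cJ_\rho$ commute, and $\cJ_\rho$ multiplies Mellin transforms by $1-\rho/s$. Their product over the roots of $\Lambda$, with multiplicity, therefore sends $\sum_{n\le X}u(n)$ to $\sum_nu(n)\Phi_0(X/n)$.

The operator $\cJ_\rho$ preserves the class $O(X^\sigma)$. Modulo this class, it lowers the degree of $P$ in $X^\rho P(\log X)$ and kills $X^\rho$. This proves the ``if'' direction.

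Conversely, $\cJ_\rho^{-1}$ sends $O(X^\sigma)$ into $\R X^\rho+O(X^\sigma)$; when $\rho>\sigma$, extend the integral to infinity to see this. It raises the degree of $P$ in $X^\rho P(\log X)$ by one. For $\rho'\ne\rho$, it sends $X^{\rho'}P(\log X)$ to a function of the same form and degree plus a multiple of $X^\rho$. Applying the inverses one at a time proves the ``only if'' direction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(i)]
Let $\sigma>\theta$ with $\Lambda(\sigma)\ne0$. By \eqref{eq:divisor} and Lemma \ref{lem:ode}, Proposition \ref{prop:transfer} applies to $\Phi_0$. Hence
\[
\Prob(|N_0(n)|>n^{\sigma+\epsilon})\ll n^{-r\epsilon}
\]
for every even $r$. Taking $r>1/\epsilon$, the Borel--Cantelli lemma gives $N_0(n)\ll n^{\sigma+\epsilon}$ for all integers $n$, almost surely. On $[n,n+1)$ the function $N_0$ is smooth, with derivative $O(N(n)n^{-1+\epsilon})=O(n^{2\epsilon})$. So for small $\epsilon$ the bound extends to real $X$.

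Lemma \ref{lem:ode} now gives an expansion of $N(X)$ with error $O(X^{\sigma+\epsilon})$. Taking Mellin transforms identifies the terms larger than the error with the stated residues. Let $\sigma\to\theta$ and $\epsilon\to0$ along sequences.
\end{proof}

\subsection{The leading constant}

\begin{proof}[Proof of Theorem \ref{thm:general}(ii)]
The root $1/a$ of $\Lambda$ has multiplicity $b$, and $\theta<1/a$. By part (i), $N(X)=(C+o(1))X^{1/a}(\log X)^{b-1}$ with
\begin{equation}\label{eq:C}
C=C(\sG)=\alpha\lim_{s\to1/a^+}\zeta_K(as)^{-b}D(s)\ge0.
\end{equation}
This is a fixed multiple of $(\Lambda D)(1/a)$. By Proposition \ref{prop:continuation}, all its moments are finite and can be computed from \eqref{eq:mixed}.

\emph{The mean.} For $p\notin S_0$, let $k_p$ be the number of conjugacy classes in $\cC$ fixed by $\gamma\mapsto\gamma^{|p|}$. For real $s\ge1/a$ we have $L_{G,p}(s)=1+k_p|p|^{-as}+O(|p|^{-1-1/a})$. The series $\sum_p(k_p-b)/|p|$ converges, by Mertens' theorem for $K$ and the $K_{\mathfrak c}$. So \eqref{eq:c} converges to a positive number. Abel's theorem, applied to the logarithm of the Euler product, gives $\E C=c$.

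\emph{The variance.} We have
\[
\E C^2=\sum_{H\le G^2\text{ subdirect}}v_H,\qquad v_H=\alpha^2\kappa(H)\lim_{s\to1/a^+}\zeta_K(as)^{-2b}L_H(s,s)\ge0.
\]
Since $\kappa(G^2)=\kappa(G)^2$, we have $v_{G^2}=c^2$. Unless $M_1$ and $M_2$ both contain $T$, the pole of $L_H(s,s)$ at $1/a$ has order less than $2b$, and $v_H=0$. So $C$ has variance zero if $T=G$.

If $T\ne G$, take $H=\{(g,g'):gT=g'T\}$. Then $H\ne G^2$ and $M_1=M_2=T$. Every Euler factor of $B_H(1/a,1/a)$ is positive, because $H$ contains the diagonal. Thus $v_H>0$ and the variance is positive.

\emph{Positivity.} We reweight finitely many places to make the relative variance small. Let $S'$ be a finite set of places outside $S_0$ with $|p|\equiv1\pmod{|G|}$, and let $\eta>0$. For $p\in S'$, replace $h_p(f)$ by $\eta\inv_p(f)^{1/a}$ whenever $f$ is ramified. Let $C'$ and $v_H'$ be the resulting quantities. The new weights are bounded, so \eqref{eq:C} shows that $C=0$ implies $C'=0$.

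For $p\in S'$, the calculation giving \eqref{eq:local} shows that the new value of $L_{H,p}(1/a,1/a)$ is independent of $p$ and equals
\[
1+\big(k(M_1)+k(M_2)\big)\eta+O(\eta^2),
\]
where $k(M)$ counts the nontrivial $G$-conjugacy classes in $M$. If $H\ne G^2$, then $k(M_1)<k(G)$. Fix $\eta$ so small that, for some $\beta<1$, each of these values is at most $\beta$ times the value for $G^2$. The old local factors are $1+O(1/|p|)$. So if the places in $S'$ are large enough, then
\[
v'_H/v'_{G^2}\le\beta^{|S'|/2}\,v_H/v_{G^2}\qquad(H\ne G^2).
\]
By Chebyshev's inequality,
\[
\Prob(C=0)\le\Prob(C'=0)\le\sum_{H\ne G^2}v'_H/v'_{G^2}\ll\beta^{|S'|/2}.
\]
Letting $|S'|\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(iv)]
For a finite group $H$, give each element of $\Hom(G_{K_p},H)$ mass $1/|H|$. At a finite place the unramified maps have total mass $1$. Let $\tau_H$ be the product measure on tuples that are unramified at almost all places. For any nonnegative Borel function $F$ of such tuples,
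\begin{equation}\label{eq:intensity}
\E\sum_{\psi}F((\psi_p)_p)=\kappa(H)\int F\,d\tau_H,
\end{equation}
where $\psi$ runs over finitely ramified surjections $\sG\to H$. Indeed, both sides define measures, and by \eqref{eq:moment} they agree on cylinder sets.

Let $Q=G/T$. For real $s>1/a$ put
\[
D^*(s)=\frac{\kappa(G)}{\kappa(Q)}\sum_{\psi:\sG\twoheadrightarrow Q}\ \prod_pe_p(\psi,s).
\]
Suppose $\overline H\le H_1\times Q$ is subdirect, with preimage $H\le H_1\times G$. The chief factors of $H$ inside $1\times T$ are those of $G$ inside $T$. For our two normalizations this gives $\kappa(H)=\kappa(\overline H)\kappa(G)/\kappa(Q)$. Sorting pairs of surjections by their image and using \eqref{eq:intensity}, we obtain
\[
\E\,D(s)D^*(s)=\sum_{H\supseteq1\times T}\kappa(H)L_H(s,s),\qquad
\E\,D^*(s)^2=\sum_{H\supseteq T\times T}\kappa(H)L_H(s,s),
\]
with $H\le G^2$ subdirect. All terms with $H\supseteq T\times T$ cancel in $\E(D(s)-D^*(s))^2$, and the others have poles of order less than $2b$. So almost surely $\alpha\zeta_K(as)^{-b}D^*(s)\to C$ along a fixed sequence $s\to1/a^+$.

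Now fix $S\supseteq S_0$ and the components of $\psi$ on $S$. Let the other components be independent, uniform and unramified. For $p\notin S$ and $s\ge1/a$,
\[
e_p(\psi,s)=1+x_p|p|^{-as}+O(|p|^{-1-1/a}),
\]
where the $x_p$ are independent and bounded. Their means are $k_p$, because $\cC\subseteq T$. By Kolmogorov's convergence theorem, $\sum_p(x_p-b)/|p|$ converges almost surely. So for $\tau_Q$-almost every $\psi$ the product $c(\psi)$ converges, and by Abel's theorem it is the limit of the $\psi$-term of $\alpha\zeta_K(as)^{-b}D^*(s)$. By \eqref{eq:intensity}, almost surely this holds for every finitely ramified $\psi:\sG\twoheadrightarrow Q$. Fatou's lemma gives $\sum_\psi c(\psi)\le C$.

The partial products of the $e_p(\psi,1/a)$ for $p\notin S$, divided by their means, form a martingale bounded in $L^2$. So we may integrate $c(\psi)$ factor by factor over the tuples unramified outside $S$. The integral of $e_p(\psi,1/a)$ is $L_{G,p}(1/a)$ for $p\in S$, and $L_{G,p}(1/a)+O(|p|^{-1-1/a})$ for $p\notin S$. Letting $S$ grow gives $\E\sum_\psi c(\psi)=c=\E C$. The inequality is therefore an equality almost surely.
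\end{proof}

\section{The square root barrier}\label{sec:barrier}

We first show that permuting certain primes preserves the law of the coefficients $A(n)$. Next we show that these permutations do change the coefficients. Random transpositions then produce fluctuations too large to allow continuation across $\re s=1/(2a)$.

\subsection{Permuting the primes}

Let $\cL$ be the set of rational primes $\ell\equiv1\pmod{|G|}$ that split completely in $K$ and do not lie below $S_0$. It has positive density. If $p\mid\ell\in\cL$ and $H\le G^r$, a choice of generators of the tame quotient identifies $\Hom(G_{K_p},H)$ with the set of commuting pairs in $H$.

\begin{lemma}\label{lem:exchange}
Let $\varsigma$ be a permutation of $\cL$ with finite support. Extend it multiplicatively to the positive integers, fixing all other primes. Then $(A(\varsigma n))_n$ and $(A(n))_n$ have the same law.
\end{lemma}

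\begin{proof}
Fix finitely many integers $n$. Let $S$ contain $S_0$, the places dividing these integers, and the places above the primes moved by $\varsigma$. Let $A_S(n)$ count the surjections in $A(n)$ whose local images on $S$ generate $G$. Then $\E(A(n)-A_S(n))\to0$ as $S$ grows, since many independent uniform elements generate $G$ with probability tending to $1$. So it suffices to treat $A_S$.

Lift $\varsigma$ to a permutation of the places in $S$. Through the identification with commuting pairs, it acts on the tuples $\phi\in\prod_{p\in S}\Sigma_p$, sending those of invariant $n$ to those of invariant $\varsigma n$. If the images of $\phi$ generate $G$, then $Y(G,S,\phi)$ is almost surely finite. To compare joint laws we first reduce to bounded variables.

Two distinct surjections $\pi,\pi'$ onto $G$ have a joint image $H$ different from the diagonal. If they agree on $S$, their joint local images on $S$ lie in a proper subgroup of $H$. By \eqref{eq:moment}, the expected number of such pairs with invariant $n$ tends to $0$ as $S$ grows. Hence, with probability tending to $1$, the number $A_S(n)$ is the number of generating tuples $\phi$ of invariant $n$ for which $Y(G,S,\phi)>0$.

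It remains to show that the joint law of the variables $Y(G,S,\phi)$ is invariant under $\varsigma$. Let $\mathcal F$ be the class of quotients of subdirect powers of $G$. Let $\Gamma$ be the maximal pro-$\mathcal F$ quotient of $\sG$ unramified outside $S$, with its local data on $S$. For fixed $S$, the moments
\[
\kappa(H)|H|^{-|S|}\le|H|^{1-|S|}
\]
grow at most polynomially in $|H|$, as do their sums over $\phi$, because each $G_{K_p}$ is finitely generated. Sawin--Wood prove that moments of polynomial growth are well-behaved for finite groups \cite[Corollary 6.13]{SW22}. They also prove that moments of groups with finite extra data are well-behaved if their sums over the data are \cite[Lemmas 6.21 and 6.22]{SW22}, and that well-behaved moments determine the law of the maximal quotient in each level, such as $\mathcal F$ \cite[Theorems 1.7 and 1.8]{SW22}.

We apply this with the extra data consisting of a commuting pair at each place above a prime moved by $\varsigma$, and a homomorphism from $G_{K_p}$ at each other place of $S$. The group $\Gamma$ is almost surely finite: it is the inverse limit of groups in the locally finite variety generated by $G$, which contains finitely many simple groups and has chief factors of bounded order, and finiteness of the maximal quotient in a level follows from finiteness of the moments as in \cite{SW22}. Permuting the commuting pairs by $\varsigma$ does not change the moments of $\Gamma$, which are $\kappa(H)|H|^{-|S|}$ for $H\in\mathcal F$ and zero otherwise. So it does not change the law of $\Gamma$. The variables $Y(G,S,\phi)$ are functions of $\Gamma$, and the lemma follows.
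\end{proof}

\begin{remark}\label{rem:finite}
We give the details of the finiteness of $\Gamma$ used above. By the Oates--Powell theorem \cite{OP64}, the variety generated by a finite group contains only finitely many critical groups; the analogue for formations \cite{BBH70} states that $\mathcal F$ has only finitely many subformations. A direct argument, which needs neither result, is as follows. Let $\Gamma_n$ be the maximal quotient of $\sG$ that is a subdirect product of groups in $\mathcal F$ of order at most $n$ and is unramified outside $S$. It is almost surely finite, by \eqref{eq:moment}. Every chief factor of a group in $\mathcal F$, together with the group of automorphisms induced on it, occurs in $G$. So a primitive permutation group in $\mathcal F$ has order at most $n=|G|^2$. Every maximal open subgroup of $\Gamma$ therefore contains the kernel of $\Gamma\to\Gamma_n$. Thus lifts of generators of $\Gamma_n$ generate $\Gamma$ topologically. A finitely generated group in the variety generated by $G$ has order bounded in terms of the number of generators, so $\Gamma$ is finite.
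\end{remark}

\subsection{The coefficients are not rigid}

For $d\ge1$, let $\cE_d$ be the event that $A(\ell^ad)$ is not constant as $\ell$ runs over the primes of $\cL$ not dividing $d$. Let $\cR$ be the event that no $\cE_d$ occurs. Fix $f_p\in\Sigma_p$ for each $p\in S_0$, and put $d_1=\prod_{p\in S_0}\inv_p(f_p)$.

\begin{proposition}\label{prop:rigid}
We always have $\Prob(\cR)<1$. If $\cC$ is not central, then $\Prob(\cR)=0$.
\end{proposition}

\begin{proof}
For subdirect $H\le G^2$, let $k_{11}$, $k_{10}$ and $k_{01}$ count its conjugacy classes in $\cC\times\cC$, $\cC\times1$ and $1\times\cC$. Since $M_1\times M_2\subseteq H$, we have $k_{11}\ge k_{10}k_{01}$. Let $u_H\ge0$ be the coefficient of $d_1^{-s_1-s_2}$ in $L_H$. By \eqref{eq:local}, the coefficient of $\ell^{-as_1-as_2}$ in $\prod_{p\mid\ell}L_{H,p}$ is $n_Kk_{11}+n_K(n_K-1)k_{10}k_{01}$. Hence for distinct $\ell,\ell'\in\cL$,
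\[
\E\big(A(\ell^ad_1)-A(\ell'^ad_1)\big)^2=2n_K\sum_H\kappa(H)u_H(k_{11}-k_{10}k_{01}).
\]
The diagonal subgroup contributes a positive term, so $\Prob(\cR)<1$.

Now suppose that $\cC$ is not central, so that $k_0<|\cC|$. We compare a coefficient that is forced to be large with a typical one. Fix $t\ge1$ and let $\Omega=(\{1,\dots,n_K\}\times\cC)^t$. For $i\le t$ and $j\le n_K$, define $x_{ij}\in G^\Omega$ as follows: its coordinate at $\omega$ is $g$ if $\omega_i=(j,g)$, and is $1$ if the first entry of $\omega_i$ is not $j$. Let $H\le G^\Omega$ be generated by the $x_{ij}$ and the diagonal copy of $G$.

A \emph{configuration} is a choice of distinct primes $\ell_g$ ($g\in G\setminus\{1\}$), $\ell_1,\dots,\ell_t$ and $\ell_1',\dots,\ell_t'$ in $\cL$. Let $S$ consist of $S_0$ and the places above the $\ell_g$ and $\ell_i$. Define local data $\phi$ on $S$ with values in $H$:
\begin{itemize}
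\item at $p\in S_0$, use $f_p$ diagonally;
\item above $\ell_g$, send Frobenius to $1$ and the inertia generator to the diagonal element $g$;
\item at the $j$th place above $\ell_i$, send Frobenius to $1$ and the inertia generator to $x_{ij}$.
\end{itemize}
Let $Y=Y(H,S,\phi)$. Its mean $y=\kappa(H)|H|^{-|S|}$ and its finite second moment do not depend on the configuration.

The inertia groups above the $\ell_g$ and $\ell_i$ generate $H$. So two surjections belonging to disjoint configurations have joint image $H\times H$. By \eqref{eq:moment} and $\kappa(H^2)=\kappa(H)^2$, the corresponding variables $Y$ are uncorrelated. The average of $Y$ over a growing number of disjoint configurations therefore tends to $y$ in $L^2$. In particular, the average of $\E[\mathbf 1_{\cR}Y]$ tends to $\Prob(\cR)y$.

Put $d=d_1\prod_g\ell_g^{n_Kw(g)}$, $n=d\prod_i\ell_i^a$ and $n'=d\prod_i\ell_i'^a$. If $Y>0$, the coordinate projections give $|\Omega|$ distinct surjections counted by $A(n)$. On $\cR$ we have $A(n')=A(n)$, by changing one prime at a time. Thus
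\begin{equation}\label{eq:large}
(n_K|\cC|)^t\,\E[\mathbf 1_{\cR}Y]\le\E[YA(n')].
\end{equation}

Expand the right side over the joint images $H'\le H\times G$. Each $H'$ contributes $\kappa(H')$ times a product of local masses, where a local homomorphism has mass $1/|H'|$. The second map is unramified above the $\ell_i$, so $H'$ contains $M\times1$, where $M$ is the normal closure of the $x_{ij}$ in $H$. Since $H/M$ is a quotient of $G$, only $O(1)$ groups $H'$ occur, uniformly in $t$. Moreover $\kappa(H')\le|G|\kappa(H)$, because $\delta(H')\ge\delta(H)$. The local masses are as follows.
\begin{itemize}
\item Each of the boundedly many places in $S_0$ or above some $\ell_g$ contributes $O(1/|H|)$.
\item At a place above $\ell_i$, only the second coordinate of Frobenius can vary. It has $|H'|/|H|$ possible values, so the mass is at most $1/|H|$.
\item Above $\ell_i'$, exactly one place ramifies, with inertia generator in $1\times\cC$. These places together contribute at most $n_Kk_0$.
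\item Every other place contributes $1$.
\end{itemize}
So $\E[YA(n')]\ll(n_Kk_0)^ty$, uniformly in $t$ and the configuration. Averaging \eqref{eq:large} over disjoint configurations gives $\Prob(\cR)\ll(k_0/|\cC|)^t$. Let $t\to\infty$.
\end{proof}

\subsection{The natural boundary}

Theorem \ref{thm:general}(iii) follows from Proposition \ref{prop:rigid} and the next result. We use Erd\H os's form of the Littlewood--Offord inequality \cite{Erd45}: if $x_1,\dots,x_n$ are real numbers with $|x_i|\ge\Delta$ and the $\xi_i$ are independent uniform signs, then $\sum\xi_ix_i$ lies in a given interval of length $\lambda$ with probability $O((1+\lambda/\Delta)n^{-1/2})$.

\begin{proposition}\label{prop:boundary}
Almost surely on the complement of $\cR$, the line $\re s=1/(2a)$ is a natural boundary for $D(s)$.
\end{proposition}

\begin{proof}
Put $\sigma_0=1/(2a)$. A meromorphic continuation near a point of the line is holomorphic near some point $\sigma_0+it$ with $t\in\Q$. Fix such a $t$, and put $s_1=\sigma_0+200+it$. For $F$ holomorphic near $s_1$ and a large integer $X$, write
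\[
\Lambda(s_1-z)F(s_1-z)=\sum_{k\ge0}[F]_kz^k,\qquad
\|F\|_X=\max_{100\log X\le k\le300\log X}200^k\,|[F]_k|.
\]
If $\Lambda D$ extends holomorphically near $\sigma_0+it$, its Taylor series at $s_1$ has radius of convergence greater than $200$. Then $\|D\|_X\le X^{-\eta}$ for some rational $\eta\in(0,1)$ and all large $X$. So it suffices to prove, for fixed $d$ and $\eta$, that
\begin{equation}\label{eq:goal}
\Prob\big(\cE_d\text{ and }\|D\|_X\le X^{-\eta}\big)\longrightarrow0\qquad(X\to\infty).
\end{equation}

\emph{Step 1: random transpositions.} By the Chebotarev density theorem, there are $J\asymp X^{1/a}/\log X$ disjoint pairs $(\ell_i,\ell_i')$ of primes in $\cL$ with $\ell_i^a\in[X,2X]$ and $\ell_i'^a\in[4X,8X]$. Let $\xi_1,\dots,\xi_J$ be independent uniform signs, independent of $\sG$. Let $\varsigma$ swap the pairs with $\xi_i=-1$, and put $D^\xi(s)=\sum_nA(\varsigma n)n^{-s}$. For large $X$ these swaps preserve $\cE_d$. By Lemma \ref{lem:exchange}, we may replace $D$ by $D^\xi$ in \eqref{eq:goal}.

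Define Dirichlet series $W_i$ and $F^\xi$ by
\[
W_i(s)=\frac12\sum_{j\ge a}(\ell_i^{-js}-\ell_i'^{-js})\big(D_{\ell_i,j}(s)-D_{\ell_i',j}(s)\big),\qquad
D^\xi=D+\sum_{i=1}^J(\xi_i-1)W_i+F^\xi.
\]
If $n$ is divisible by at most one of the $2J$ primes, the contributions of $A(n)$ to $F^\xi$ cancel. Otherwise $A(n)$ contributes only at integers of size at least $X^2$, since $A(n)\ne0$ and $\ell\mid n$ force $\ell^a\mid n$ for $\ell\in\cL$. Thus $F^\xi(s)=\sum_{n\ge X^2}f(n)n^{-s}$.

Let $U=\sum|f(n)|n^{-2}$. We have $\E U\ll1$, because $\E D^\xi(2)=\E D(2)$ and $\E D_{\ell,j}(2)\ll1$. On the circle $|s-s_1|=150$ we have $\re s\ge50$, so $|F^\xi(s)|\le UX^{-96}$. Cauchy's estimate and $300\log(4/3)<87$ give
\[
\|F^\xi\|_X\ll UX^{-96}(4/3)^{300\log X}\le UX^{-9}.
\]
Hence $\|F^\xi\|_X\le X^{-\eta}$ with probability tending to $1$.

\emph{Step 2: many pairs are good.} Put $\epsilon=\eta/5$ and let $V\ge1$. Call $i$ \emph{good} if $A(\ell_i^ad)\ne A(\ell_i'^ad)$ and, for $\ell\in\{\ell_i,\ell_i'\}$ and all $j$,
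\[
D_{\ell,j}(2)\le V,\qquad\sup_{|s-s_1|\le200-\epsilon}|\Lambda(s)D_{\ell,j}(s)|\le V.
\]
By Lemma \ref{lem:exchange} and de Finetti's theorem, the variables $A(\ell^ad)$ with $\ell\nmid d$ are conditionally independent with a common random law $\nu$. Almost surely on $\cE_d$, this law is not a point mass. The proportion of $i$ with $A(\ell_i^ad)\ne A(\ell_i'^ad)$ converges in probability to $1-\sum_x\nu(x)^2$, which is then positive. By Lemma \ref{lem:uniform}, the expected proportion of $i$ violating the displayed bounds is $O(1/V)$.

So, given $\omega>0$, we can choose $\beta>0$ and then $V$ with the following property. For all large $X$, the probability that $\cE_d$ occurs and fewer than $\beta J$ indices are good is less than $\omega$. Implied constants may now depend on all of these fixed parameters.

\emph{Step 3: a good pair has a large effect.} We claim that for good $i$ and large $X$,
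\begin{equation}\label{eq:lower}
\|W_i\|_X\ge X^{-\sigma_0-4\epsilon}.
\end{equation}
Let $E_i=D_{\ell_i,a}-D_{\ell_i',a}$. Its $n$th coefficient is at most $2Vn^2$ in absolute value, and its $d$th coefficient is a nonzero integer. We first show that there is a real $z\in[200-3\epsilon,200-2\epsilon]$ with $|(\Lambda E_i)(s_1-z)|\gg1$.

If not, there is a sequence of such functions $\Lambda E_i$ tending to zero on this segment. They are bounded by $2V$ on the disc $|s-s_1|<200-\epsilon$, so they tend to zero throughout that disc by Vitali's theorem. Along a subsequence, all Dirichlet coefficients of the $E_i$ converge. The limiting series converges absolutely for $\re s>3$, vanishes near $s_1$, and has a nonzero $d$th coefficient. This is impossible.

Put $s=s_1-z$ and $\sigma=\re s$, so that $\sigma\le\sigma_0+3\epsilon$. We have $|\ell_i^{-as}-\ell_i'^{-as}|\ge(2^{-\sigma}-4^{-\sigma})X^{-\sigma}$. The terms of $\Lambda W_i$ with $j>a$ are $O(X^{-\sigma(1+1/a)})$. Therefore
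\begin{equation}\label{eq:value}
\Big|\sum_k[W_i]_kz^k\Big|=|\Lambda(s)W_i(s)|\gg X^{-\sigma}.
\end{equation}
For $0<r\le200-\epsilon$, Cauchy's estimate on the circle of radius $r$ gives
\[
|[W_i]_k|z^k\ll X^{-\sigma}X^{r-z}(z/r)^k.
\]
With $r=z+\epsilon$ we have $z/r\le e^{-\epsilon/200}$, so the terms with $k>300\log X$ sum to $O(X^{-\sigma-\epsilon/2})$. With $r=z-\epsilon$ we have $z/r\le e^{\epsilon/150}$, so the terms with $k<100\log X$ sum to $O(X^{-\sigma-\epsilon/3}\log X)$. By \eqref{eq:value}, one of the remaining terms has size $\gg X^{-\sigma}/\log X$. Since $z<200$, this proves \eqref{eq:lower}.

\emph{Step 4: anticoncentration.} Condition on a group $\sG$ with at least $\beta J$ good indices. By \eqref{eq:lower} and the pigeonhole principle, there are an integer $k\in[100\log X,300\log X]$ and a choice of real or imaginary part with the following property. For $\gg X^{2\sigma_0}/(\log X)^2$ indices $i$, that part of $200^k[W_i]_k$ has absolute value at least $\frac12X^{-\sigma_0-4\epsilon}$.

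If both $\|D^\xi\|_X$ and $\|F^\xi\|_X$ are at most $X^{-\eta}$, then $\sum_i\xi_i200^k[W_i]_k$ lies in a disc of radius $2X^{-\eta}$ whose center depends only on $\sG$. Condition also on the signs at all other indices. The Littlewood--Offord inequality bounds the probability of this event by a constant times
\[
(1+X^{-\eta+\sigma_0+4\epsilon})X^{-\sigma_0}\log X=(X^{-\sigma_0}+X^{-\epsilon})\log X,
\]
which tends to $0$. So the limit superior in \eqref{eq:goal} is at most $\omega$. As $\omega$ was arbitrary, the proof is complete.
\end{proof}

\subsection{The proof of Theorem \ref{thm:lindelof}}

We saw after \eqref{eq:divisor} that (b) gives $\theta=1/(2a)$, so (b) implies (a).

Assume (a). Let $K\subseteq L\subseteq K(\mu_n)$ with $n\ge2$, and let $U=\Gal(K(\mu_n)/L)\le(\Z/n\Z)^\times$. Take $G=(\Z/n\Z\rtimes U)^r$, with no local conditions and with $\inv_p=1$ on $S_0$. Give weight $1$ to the elements with exactly one nontrivial coordinate, that coordinate being a generator of $\Z/n\Z$. Give weight $2$ to all other nonidentity elements. Then $a=1$, $b\ge r$, and $K_{\mathfrak c}=L$ for every class of weight $1$. Thus $Z_G=\zeta_L^b$, and each $Z_M$ is a power of $\zeta_L$ with exponent at most $b$.

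Each Euler factor of $B_G$ is a nonzero polynomial in $|p|^{-s}$, or a nonzero constant. So $|B_G(\sigma+it)|\gg1$ uniformly in $t$, for all $\sigma\in(1/2,1)$ outside a countable set. Fix such a $\sigma$. At points $s=\sigma+it$ with $|\zeta_L(s)|\ge1$, Proposition \ref{prop:continuation} gives
\[
|\E D(s)|\gg|\zeta_L(s)|^b,\qquad\E|D(s)|^2=\E\,D(s)D(\bar s)\ll|\zeta_L(s)|^{2b}.
\]
By the Paley--Zygmund inequality, there is $\beta>0$ such that $\Prob(|D(s)|\ge\beta|\zeta_L(s)|^b)\ge\beta$ at all these points.

On the other hand, (a) and partial summation give $D(\sigma+it)=O(1+|t|)$ almost surely. If $|\zeta_L(\sigma+it)|^b/(1+|t|)$ were unbounded, then $D(s)/\zeta_L(s)^b$ would tend to zero almost surely along a fixed sequence of points. This contradicts the previous paragraph. Hence $\zeta_L(\sigma+it)\ll(1+|t|)^{1/b}$. The Lindel\"of growth exponent is continuous in $\sigma$, so its value at $1/2$ is at most $1/b\le1/r$. Letting $r\to\infty$ proves (b).\qed

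\section{Comparing the model with number field counting}\label{sec:compare}

\subsection{Quadratic fields}

The noncentrality hypothesis in Theorem \ref{thm:main}(iii) cannot be dropped. Take $K=\Q$, $G=S_2$, and the model with $\delta=\delta_\Q$ from Section \ref{sec:construct}. Let $h$ be the number of homomorphisms $\sG\to S_2$ that are unramified at all finite places. By \eqref{eq:moment}, $\E h=2$ and $\E h^2=5$. If $h\ge2$ held almost surely, the first equality would force $h=2$, contradicting the second. So $h=1$ with positive probability.

By the uniqueness in Lemma \ref{lem:normal}, the image of $R_2$ in $F_j^{\rm ab}\otimes\Z/2\Z$ is distributed as the span of a uniform element. So the relations defining $\sG_j$ impose at most $|S(j)|$ linear conditions on quadratic characters. Passing to the limit, $\sG$ almost surely has at least $2^{-|S|}\prod_{p\in S}|\Hom(G_{\Q_p},S_2)|$ quadratic characters unramified outside $S$. This is exactly the number of possible restrictions to inertia at the finite places of $S$.

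When $h=1$ the restriction map is injective, and so it is bijective. On this event
\[
D(s)=(1+4^{-s}+2\cdot8^{-s})\prod_{p>2}(1+p^{-s})-1.
\]
This is the discriminant series of the actual quadratic fields, and it is meromorphic on $\mathbb C$. We have not determined the probability of a natural boundary in general when $\cC$ is central.

\subsection{Cubic fields}

The count of $S_3$-cubic fields over $\Q$ has a nonzero secondary term of order $X^{5/6}$, as proved by Bhargava--Shankar--Tsimerman \cite{BST13} and Taniguchi--Thorne \cite{TT13}. By \eqref{eq:Sn}, such a term has probability zero in every Malle--Bhargava model. So $\Gal(\overline\Q/\Q)$ is atypical even for $S_3$, where the model gives the correct leading constant. No choice of normalization in \eqref{eq:moment} can account for the secondary term.

\end{document}
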